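# Simple cobordism of Morse functions in all dimensions and the limits of singular fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saeki computed the simple fold cobordism groups of Morse functions on surfaces. He showed that they agree with the ordinary fold cobordism groups and are detected by counting singular fibers. We give a presentation of these groups, oriented and unoriented, in every dimension $n\ge 2$, and find the exact range of both conclusions. The first holds only for $n=2$ and the second exactly for $n\le 3$. For $n=3$ the groups are free abelian of infinite rank. For every $n\geq 4$, the subgroup which singular fibers do not detect contains every finite abelian group. This subgroup is a torsion group for oriented $4$-manifolds, and has infinite rank for every $n\ge5$.

## 1. Introduction

Rimányi and Szűcs [15] developed the cobordism theory of maps with prescribed singularities for maps which do not decrease dimension. Among maps which decrease it, the first examples are Morse functions, with fold maps into the plane as cobordisms. Their cobordism groups were computed for oriented surfaces by Ikegami and Saeki [6], for unoriented surfaces by Kalmár [7], and in all dimensions by Ikegami [5]. Wrazidlo [20] later related them to cutting and pasting of manifolds.

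Saeki [17] refined this relation by admitting only *simple* cobordisms, in which no component of a fiber carries two singular points. For surfaces he proved that the refined groups are $\mathbb Z$ and $\mathbb Z\oplus\mathbb Z_2$, that they agree with the unrefined ones, and that the theory of singular fibers [16] supplies complete invariants. Kalmár [8] extended the oriented computation to maps of $(p+1)$-manifolds into $\mathbb R^p$. He also constructed spaces which classify maps with prescribed singular fibers, provided that the structure groups of the fibers reduce to compact groups, as they do for $1$-dimensional fibers [9]. We know of no earlier computation of the simple cobordism groups of Morse functions above dimension two.

We have three aims. The first is to describe these groups in every dimension (Theorem 2.5, proved in Section 3). Besides the numbers of singular fibers, the description involves a group $\mathcal D(n)$ generated by diffeomorphisms of regular levels. The moves we use generalize those of [6, 7], the exact sequence is in the spirit of the fibration in [9], and regluing is the operation familiar from cutting and pasting [20]. The group $\mathcal D(n)$ resembles Kreck's bordism group of diffeomorphisms [10], but it admits only cobordisms with one handle, and composition is made additive.

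The second aim is to show that $\mathcal D(3)$ vanishes and that the oriented $\mathcal D(4)$ is a torsion group (Section 4). This gives an explicit classification for $3$-manifolds.

The third is to show that both of these dimensions are the largest possible. In Section 5 we construct new invariants from the cup products of regular levels. In Section 6 we evaluate them on examples, built with methods of Sullivan [19] and Kreck [11], which no count of singular fibers can distinguish.

All manifolds and maps are smooth. We write $\mathbb Z^\infty$ for the free abelian group of countably infinite rank.

## 2. Preliminaries

In this section we define the groups and state the results.

Let $n\ge2$, and let $G$ be $SO$ or $O$. For $G=SO$, manifolds are oriented, diffeomorphisms preserve orientation, and a regular level is oriented by means of the increasing direction of the function. For $G=O$, orientations are ignored. We denote the usual cobordism groups by $\Omega^G_*$, and often omit $G$.

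A Morse function is *stable* if distinct critical points have distinct values. A map into a surface is a *fold map* if it has the local form $(x_0,\pm x_1^2\pm\dots\pm x_n^2)$ at each singular point. It is *simple* if no component of a fiber contains more than one singular point.

**Definition 2.1** ([17]). Morse functions $f_i\colon M_i\to\mathbb R$, $i=0,1$, on closed $n$-manifolds are *fold cobordant* if some cobordism from $M_0$ to $M_1$ has a fold map $F$ into $\mathbb R\times[0,1]$ which equals $f_i\times\mathrm{id}$ over a neighborhood of $\mathbb R\times\{i\}$. Stable Morse functions are *simple cobordant* if $F$ can be chosen simple, with its singular set $S(F)$ immersed with normal crossings. The equivalence classes form abelian groups under disjoint union, denoted by $\mathcal M^G(n)$ and $\mathcal{SM}^G(n)$ respectively.

By Ikegami [5], $\mathcal M^G(n)$ is finitely generated. The natural map $\mathcal{SM}^G(n)\to\mathcal M^G(n)$ is onto, since a Morse function can be deformed to a stable one.

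**Definition 2.2.** A *block* is a compact connected $n$-manifold $E$ with a Morse function $e\colon E\to[-1,1]$ such that $\partial E=e^{-1}\{\pm1\}$ and $e$ has exactly one critical point, with value $0$. Put $\partial_\pm E=e^{-1}(\pm1)$. An *isomorphism* of blocks is a diffeomorphism $\Phi$ with $e'\circ\Phi=\rho\circ e$ for some increasing diffeomorphism $\rho$ of $[-1,1]$. Its restrictions to $\partial_\pm E$ are denoted by $\Phi_\pm$. The *dual* of $E$ is $\bar E=(-E,-e)$, so that $\partial_\pm\bar E=\partial_\mp E$. We call $E$ *self-dual* if $E\cong\bar E$.

A block is the trace of one surgery, and is determined by the isotopy class of the attaching map [14, Section 3]. There are thus countably many isomorphism classes.

**Definition 2.3.** Let $C_0^G(n)$ be the free abelian group on the diffeomorphism classes of nonempty closed connected $(n-1)$-manifolds. A disconnected manifold stands for the sum of its components. Let $C_1^G(n)$ be the abelian group generated by the isomorphism classes of blocks, subject to $E+\bar E=0$. Define $\partial\colon C_1^G(n)\to C^G_0(n)$ by $E\mapsto\partial_+E-\partial_-E$.

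Each critical point of a stable Morse function $f$ determines a block, namely its component in the preimage of a small interval around its value. Let $c(f)\in C_1^G(n)$ be the sum of these blocks.

Thus $c(f)$ lists the algebraic numbers of singular fibers of $f$, sorted by their singular components. The self-dual ones are counted modulo two.

**Definition 2.4.** Let $\mathcal D^G(n)$ be the abelian group generated by the diffeomorphism classes $[N,\varphi]$ of pairs, where $N$ is a closed $(n-1)$-manifold and $\varphi$ is an isotopy class of self-diffeomorphisms of $N$. The relations are:

- **(D1)** $[N,\varphi\psi]=[N,\varphi]+[N,\psi]$;
- **(D2)** $[N\sqcup L,\varphi\sqcup\mathrm{id}]=[N,\varphi]$;
- **(D3)** $[\partial_-E,\Phi_-]=[\partial_+E,\Phi_+]$ for every automorphism $\Phi$ of a block $E$;
- **(D4)** $[N\sqcup N,\sigma_N]=0$ if $N$ bounds, where $\sigma_N$ interchanges the two copies.

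In each self-dual class choose a block $E$ and an isomorphism $\Psi\colon E\to\bar E$. Let $\widehat{\mathcal D}^G(n)$ be obtained from $\mathcal D^G(n)$ by adjoining, for each such class, a generator $y_E$ with $2y_E=[\partial_-E,\Psi_+\Psi_-]$.

A self-dual block has index $n/2$, so the two groups coincide for odd $n$.

**Theorem 2.5.** *For every $n\ge2$ there is an exact sequence*
$$0\to\mathcal D^G(n)\xrightarrow{\,j\,}\mathcal{SM}^G(n)\xrightarrow{\,c\,}C_1^G(n)\xrightarrow{\,\partial\,}C_0^G(n)\to\Omega^G_{n-1}\to0 .$$
*For $n\ge3$ we have $\mathcal{SM}^G(n)\cong\mathbb Z^\infty\oplus\widehat{\mathcal D}^G(n)$.*

**Theorem 2.6.**

1. *The groups $\mathcal D^G(2)$ and $\mathcal D^G(3)$ vanish. Hence $\mathcal{SM}^{SO}(3)\cong\mathcal{SM}^{O}(3)\cong\mathbb Z^\infty$.*
2. *The group $\mathcal D^{SO}(4)$ is a torsion group.*
3. *For $n\ge4$, every finite abelian group embeds in $\mathcal D^G(n)$, and every finite abelian group of odd order is a direct summand of $\mathcal{SM}^G(n)$.*
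4. *For $n\ge5$, the group $\mathbb Z^\infty$ embeds in $\mathcal D^G(n)$.*

**Corollary 2.7.**

1. *The map $\mathcal{SM}^G(n)\to\mathcal M^G(n)$ is an isomorphism if and only if $n=2$.*
2. *The invariant $c$ is complete if and only if $n\le3$. For $G=SO$, it is rationally injective if and only if $n\le4$.*
3. *For every $n\ge4$ there are two stable Morse functions which are fold cobordant and have $C^\infty$ equivalent fibers over every point of $\mathbb R$, but are not simple cobordant. For $n\ge5$ their difference can be chosen to have infinite order.*

As in [16], "fiber" in (3) means the map germ along the whole inverse image of a point.

## 3. Proof of the exact sequence

In this section we reduce simple cobordism to two moves and prove Theorem 2.5.

A *Morse cobordism* from $N$ to $N'$ is a stable Morse function $f\colon M\to[a,b]$ on a compact $n$-manifold, whose boundary consists of the regular levels $f^{-1}(a)$ and $f^{-1}(b)$, together with identifications of these levels with $N$ and $N'$. Two Morse cobordisms are *equivalent* if they differ by an increasing diffeomorphism of the intervals and a diffeomorphism of the sources respecting the identifications.

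We compose Morse cobordisms by gluing, and write composites from right to left. An isotopy class of diffeomorphisms is regarded as a Morse cobordism through its mapping cylinder, and $1_L$ denotes the identity of $L$. Every Morse cobordism is a composite of diffeomorphisms and of cobordisms $E\sqcup1_L$, with $E$ a block. Consider the following moves, performed anywhere in a composite:
$$\text{(I)}\quad(\bar E\sqcup1_L)(E\sqcup1_L)\ \longleftrightarrow\ 1_{\partial_-E\sqcup L},$$
$$\text{(II)}\quad(E\sqcup1\sqcup1_L)(1\sqcup E'\sqcup1_L)\ \longleftrightarrow\ (1\sqcup E'\sqcup1_L)(E\sqcup1\sqcup1_L).$$

**Lemma 3.1.** *Two stable Morse functions on closed manifolds are simple cobordant if and only if they are related by equivalences and the moves* (I) *and* (II).

*Proof.* An equivalence is realized by the simple cobordism $(x,s)\mapsto(\rho_s(f(x)),s)$, where $\rho_s$ is an isotopy of $\mathbb R$. For (II), take an isotopy supported inside the interval concerned, and apply it only to the component over this interval which contains $E$.

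For (I), let $Q=[a,b]\times[0,1]$. Choose $u\colon Q\to(-1,1)$ equal to $-1/2$ near the three sides other than $[a,b]\times\{1\}$. Near the remaining side, let $u$ depend only on the first coordinate, rising to $1/2$ and then falling. We arrange that $u^{-1}(0)$ is an arc of regular points. Then
$$u^*E=\{(x,z)\in E\times Q: e(x)=u(z)\}$$
is a manifold. Its projection to $Q$ is a simple fold map whose singular set is embedded onto $u^{-1}(0)$. It is a product with fiber $\partial_-E$ over the three sides, and is $\bar EE$ over the fourth. Adding $L\times Q$ and extending by products realizes (I).

Conversely, let $F$ be a simple cobordism. The preimage of a small neighborhood of a point $y$ has one piece for each component of $F^{-1}(y)$. A regular component gives a trivial bundle. Any other component contains a single fold point. Choose coordinates $(u,v)$ at $y$ in which the nearby folds of this piece have image $\{u=0\}$. The vector field $\partial/\partial v$ lifts locally by the normal forms, and hence to the whole piece by a partition of unity. Its flow identifies the piece with a pull-back $u^*E$ of a block.

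Compose $F$ with a generic diffeomorphism of the target which is the identity near the boundary. All but finitely many lines $\mathbb R\times\{s\}$ are then transverse to $F(S(F))$ and avoid its double points. Each exceptional line has either one nondegenerate tangency, or one double point at which it is transverse to both branches.

Between exceptional values, the restrictions of $F$ over the lines form a family of stable Morse functions, and so are equivalent. Near an exceptional value the same holds outside a small rectangle around the exceptional point. The identifications over the sides of the rectangle are unique up to isotopy, since they come from bundles over intervals. Inside the rectangle, the local description gives (I) at a tangency. It gives (II) at a double point, because the two fold points lie in different pieces. ∎

Let $\mathcal W$ be the category of closed $(n-1)$-manifolds and Morse cobordisms, modulo equivalences and moves. To form a disjoint union of morphisms, reparametrize them over one interval with distinct critical values. By (II) the choice does not matter, and $\mathcal W$ is symmetric monoidal. By (I) every morphism is invertible, and by Lemma 3.1 we have $\operatorname{Aut}(\emptyset)=\mathcal{SM}(n)$. A morphism $N\to N'$ exists exactly when $N$ and $N'$ are cobordant. The moves preserve $c$, so $c$ is defined and additive on all morphisms.

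For $\alpha\in\operatorname{Aut}(N)$, choose $L$ and a morphism $w\colon\emptyset\to N\sqcup L$, and put
$$\operatorname{tr}\alpha=w^{-1}(\alpha\sqcup1_L)\,w\in\mathcal{SM}(n).$$
This is independent of $w$, since $\operatorname{Aut}(\emptyset)$ is abelian. It is also independent of $L$. Indeed, any other choice $L'$ admits a morphism $v\colon L\to L'$, and we may replace $w$ by $(1_N\sqcup v)w$. It follows that $\operatorname{tr}$ is a homomorphism, that it is invariant under conjugation by any morphism $N\to N'$, and that $\operatorname{tr}(\alpha\sqcup1)=\operatorname{tr}\alpha$.

*Proof of Theorem 2.5.* Define $j[N,\varphi]=\operatorname{tr}\varphi$. This respects (D1) and (D2). It respects (D3) because $E\Phi_-=\Phi_+E$. It respects (D4) because $\sigma_N(w\sqcup w)=w\sqcup w$ for $w\colon\emptyset\to N$. Clearly $cj=0$.

*Step 1: exactness at the last three terms.* For $\alpha\colon N\to N'$ we have $\partial c(\alpha)=N'-N$. This gives $\partial c=0$ on $\mathcal{SM}(n)$ and $\operatorname{coker}\partial=\Omega_{n-1}$. Every element of $\ker\partial$ is a sum of blocks, and hence equals $c(\alpha)$ for a disjoint union of blocks $\alpha\colon N\to N'$. There is then a diffeomorphism $\theta\colon N'\to N$, and $c(\operatorname{tr}(\theta\alpha))=c(\alpha)$.

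*Step 2: exactness at $\mathcal{SM}(n)$.* For any morphism $\alpha$ with $\partial c(\alpha)=0$, choose $\theta$ as above, and let $\tau(\alpha)$ be the class of $\operatorname{tr}(\theta\alpha)$ in $\operatorname{coker}j$. It does not depend on $\theta$. It is unchanged if $\alpha$ is composed with diffeomorphisms or replaced by $\alpha\sqcup1_L$.

Let $\alpha\colon N\to N'$ and $\beta\colon N'\to N''$ be arbitrary morphisms. After interchanging the two summands of its target, $\alpha\sqcup\beta$ becomes
$$(\beta\sqcup1)\,\sigma_{N'}\,(\alpha\sqcup1)=(\beta\alpha\sqcup1_{N'})\circ\big((\alpha\sqcup1)^{-1}\sigma_{N'}(\alpha\sqcup1)\big).$$
The last factor has trace $\operatorname{tr}\sigma_{N'}\in\operatorname{im}j$. Therefore
$$\tau(\alpha\sqcup\beta\sqcup\gamma)=\tau(\beta\alpha\sqcup\gamma)\tag{3.1}$$
for every $\gamma$ for which these are defined.

If $f\in\mathcal{SM}(n)$ has blocks $E_1,\dots,E_r$, repeated use of (3.1) gives $\tau(f)=\tau(E_1\sqcup\dots\sqcup E_r)$. If $c(f)=0$, the blocks fall into pairs isomorphic to $(E,\bar E)$. Each pair can be removed by (3.1) and (I). Thus $\tau(f)=0$, that is, $f\in\operatorname{im}j$.

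*Step 3: injectivity of $j$.* Characters separate the points of an abelian group. It therefore suffices to show that every homomorphism $h\colon\mathcal D(n)\to\mathbb C^*$ factors through $j$. We use graded lines, as in the theory of determinant functors [2].

Define $|N|\in\mathbb Z_2$ by $(-1)^{|N|}=h[N\sqcup N,\sigma_N]$. This is additive under disjoint union, and so is a cobordism invariant by (D4). Choose a model $N_0$ in each diffeomorphism class of connected manifolds. For $N\cong N_0$, define a complex line of degree $|N|$ by
$$\mathcal L(N)=\big(\operatorname{Diff}(N_0,N)\times\mathbb C\big)\big/\big((g\varphi,z)\sim(g,h[N_0,\varphi]z)\big).$$
For general $N$, let $\mathcal L(N)$ be the tensor product over the components, different orderings being identified by the Koszul sign rule. Then $\mathcal L(\emptyset)=\mathbb C$, and $\mathcal L$ is functorial for isotopy classes of diffeomorphisms.

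A self-diffeomorphism $\varphi$ acts on $\mathcal L(N)$ by $h[N,\varphi]$. This holds by construction for diffeomorphisms supported in one component and for interchanges of two components, and these generate $\operatorname{Diff}(N)$.

For a block $E$, the lines $\mathcal L(\partial_\pm E)$ have the same degree. Choose an isomorphism $\mathcal L(E)\colon\mathcal L(\partial_-E)\to\mathcal L(\partial_+E)$. By (D3) it commutes with all automorphisms of $E$, so it can be transported unambiguously to every isomorphic block.

We can arrange that $\mathcal L(\bar E)=\mathcal L(E)^{-1}$. If $E$ is not self-dual, take this as the definition on the dual class. If $E$ is self-dual, then $\mathcal L(\bar E)\mathcal L(E)$ is a scalar $z$ depending only on the class, and we multiply our choice by a square root of $z^{-1}$.

Now cut a Morse cobordism along regular levels into pieces with at most one critical point, and compose the corresponding isomorphisms. Moving a cut along a collar replaces a block by an isomorphic one, compatibly with the collar identification, so the result does not depend on the cuts. It is invariant under equivalences and under (I). It is invariant under (II), because maps of degree zero on different tensor factors commute. Hence $\mathcal L$ is a functor on $\mathcal W$. On $\operatorname{Aut}(\emptyset)$ it gives a homomorphism $\mathcal{SM}(n)\to\mathbb C^*$ which sends $\operatorname{tr}\varphi$ to $h[N,\varphi]$.

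*Step 4: the splitting.* The group $C_1(n)$ is the sum of a free abelian group and a group $T$ with one summand $\mathbb Z_2$ for each self-dual class. Since $C_0(n)$ is free, $\ker\partial=F\oplus T$ with $F$ free. So $\mathcal{SM}(n)\cong F\oplus c^{-1}(T)$.

For an isomorphism $\Psi\colon E\to\bar E$ we have $E^{-1}\Psi_-=\Psi_+E$, and hence $(\Psi_+E)^2=\Psi_+\Psi_-$. Thus $y_E\mapsto\operatorname{tr}(\Psi_+E)$ extends $j$ to a map $\widehat{\mathcal D}(n)\to c^{-1}(T)$. It induces the identity on the quotient $T$, so it is an isomorphism.

Finally let $n\ge3$. For connected $N$, the ball $\emptyset\to S^{n-1}$ and the connected sum block $N\sqcup S^{n-1}\to N$ add up to an element of $\ker\partial$. There are infinitely many such $N$, and no two blocks of index one are dual. Hence $F\cong\mathbb Z^\infty$. ∎

## 4. Dimensions at most four

In this section we prove Theorem 2.6 (1) and (2), using generators of mapping class groups.

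Suppose that $\varphi$ preserves the attaching region $S^{k-1}\times D^{n-k}\subset N$ of a handle, and acts there by an element of $O(k)\times O(n-k)$. The standard trace of the surgery and its Morse function [14, Section 3] are equivariant. The trace is the disjoint union of a block and a cylinder. Hence the induced diffeomorphism $\varphi'$ of the surgered manifold $N'$ satisfies
$$[N,\varphi]=[N',\varphi'].\tag{4.1}$$
For $k=n$ this shows that linear maps of $S^{n-1}$ represent zero. For $k=1$ and connected $N$, it converts $\sigma_N$ into a diffeomorphism of $N\,\#\,N$. Consequently $\mathcal D(n)$ is generated by pairs with connected underlying manifold.

**Lemma 4.1.** *Let $P$ be a compact $(n-1)$-manifold, and let $\varphi$ be a diffeomorphism of $P$ which is the identity near $\partial P$. For a closed manifold $N\supset P$, extend $\varphi$ by the identity. Then $[N,\varphi]$ does not depend on $N$ or on the embedding.*

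*Proof.* Let $N'\supset P$ be another choice. By (D2) we may add a closed manifold to $N'$, and so assume that the two complements of $\operatorname{Int}P$ are cobordant relative to $\partial P$. Then $N'$ is obtained from $N$ by surgeries away from $P$, and (4.1) applies to each. ∎

Let $\Sigma$ be $S^1$, $S^2$ or $T^2$. A *Dehn twist* along $\Sigma$ is a diffeomorphism supported in an embedded $\Sigma\times[0,1]$ of codimension zero, of the form $(x,s)\mapsto(g_s(x),s)$. Here $g_s$ is a loop in $\operatorname{Diff}(\Sigma)$ based at the identity.

**Lemma 4.2.** *Every Dehn twist represents zero in $\mathcal D(n)$.*

*Proof.* The identity component of $\operatorname{Diff}(\Sigma)$ is homotopy equivalent to its subgroup $SO(2)$, $SO(3)$ or $T^2$ respectively [3, 18]. We may assume that $g_s$ lies in this subgroup. It then extends to a loop of diffeomorphisms of a disk, ball or solid torus $H$ bounded by $\Sigma$. By Lemma 4.1 we may take $N=H\cup(\Sigma\times[0,1])\cup H$. Turning one copy of $H$ along the loop gives an isotopy from the identity to the twist. ∎

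*Proof of Theorem 2.6 (1).* Every diffeomorphism of $S^1$ or $S^2$ is isotopic to a linear one, and so represents zero. This settles $n=2$.

Let $N$ be a closed connected surface. If $N$ is orientable, its orientation preserving mapping classes are products of Dehn twists [12]. For $G=O$ we need one more generator, which reverses orientation. We obtain it from a reflection of $S^2$ by attaching $1$-handles along disks centered on the fixed circle. It represents zero by (4.1).

If $N$ is nonorientable, its mapping class group is generated by Dehn twists and, unless $N=\mathbb RP^2$, one diffeomorphism supported in a Klein bottle with a hole [13]. By Lemma 4.1 it remains to treat the Klein bottle
$$N=\mathbb R^2/\big((x,y)\sim(x,y+1)\sim(x+1,-y)\big).$$
Here the twists generate a subgroup of index two [13]. The reflection $(x,y)\mapsto(-x,y)$ lies outside this subgroup, since it acts by $-1$ on $H_1(N;\mathbb R)$. Surgery on the circle $\{x=0\}$ converts it into a diffeomorphism of $S^2$, so it represents zero.

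Thus $\mathcal D^G(3)=0$, and Theorem 2.5 gives the last assertion. ∎

*Proof of Theorem 2.6 (2).* Hong and McCullough [4] proved, using geometrization, that the Dehn twists along spheres and tori generate a subgroup of finite index in the mapping class group of any closed connected orientable $3$-manifold. Smooth and topological mapping class groups agree in this dimension [1]. Hence a positive power of each diffeomorphism represents zero, by Lemma 4.2. ∎

**Remark 4.3.** For $n=2$ the blocks are, up to duality, the disk, the pair of pants and, if $G=O$, the self-dual punctured Möbius band. Thus $\ker\partial$ is $\mathbb Z$ or $\mathbb Z\oplus\mathbb Z_2$, which recovers Saeki's computation.

**Remark 4.4.** Let $\Sigma_g$ be the closed oriented surface of genus $g$. A basis of $C_1^{SO}(3)$ consists of the ball, the blocks $\Sigma_g\to\Sigma_{g+1}$, and the blocks $\Sigma_g\sqcup\Sigma_h\to\Sigma_{g+h}$ with $g\le h$. The boundaries of the first two kinds form a basis of $C_0^{SO}(3)$. We therefore get an explicit isomorphism
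$$\mathcal{SM}^{SO}(3)\cong\bigoplus_{0\le g\le h}\mathbb Z .$$
Its $(g,h)$ coordinate is the number of critical points at which level components of genera $g$ and $h$ merge, minus the number at which a component splits into components of these genera.

## 5. Invariants derived from cup products

In this section we construct homomorphisms from $\mathcal D(n)$ to finite cyclic groups. Fix a prime $p\ge5$ and write $\mathbb F=\mathbb F_p$.

Consider pairs $(V,K)$, where $V$ is a finite dimensional $\mathbb F$-vector space and $K\subset\Lambda^2V$ is a subspace. A compact manifold $X$ gives the pair
$$V(X)=H^1(X;\mathbb F),\qquad K(X)=\ker\big(\smile\colon\Lambda^2V(X)\to H^2(X;\mathbb F)\big).$$

For a subspace $R\subset\Lambda^2\mathbb F^6$, let $\mathcal X_R(V,K)$ be the finite set of injective linear maps $x\colon\mathbb F^6\to V$ with $(\Lambda^2x)^{-1}(K)=R$. The group $\mathbb F^*$ acts freely on this set by scalars, and the action commutes with $\operatorname{Aut}(V,K)$. Choose representatives $x_i$ of the $\mathbb F^*$-orbits. For $g\in\operatorname{Aut}(V,K)$ write $gx_i=a_ix_{\pi(i)}$, and put
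$$d_R(g)=\prod_ia_i\in\mathbb F^*.$$
This is the classical transfer construction of group theory. It is a homomorphism and does not depend on the representatives. If $x_i$ lies in a cycle of $\pi$ of length $l$, then $g^lx_i=ax_i$ for some $a$, which we call the *multiplier* of the cycle. The value $d_R(g)$ is the product of the multipliers of all cycles.

**Lemma 5.1.** *Let $\varphi$ and $\Phi$ be diffeomorphisms of compact manifolds $N$ and $X$, and let $\iota\colon N\to X$ satisfy $\iota\varphi=\Phi\iota$. Suppose that the squares of the induced maps are the identity on the kernel and cokernel of $\iota^*$ in degree one, and on its kernel in degree two. Then $d_R(\varphi^*)^4=d_R(\Phi^*)^4$.*

*Proof.* Write $g$ for all the induced maps. Call $x\in\mathcal X_R$ *essential* if $g^lx=ax$ for some $l\ge1$ and some $a$ with $a^4\ne1$. Such an $a$ is a power of the multiplier of the cycle of $x$. Hence the essential elements make up exactly those cycles whose multipliers have nontrivial fourth power. It suffices to show that $\iota^*$ is a bijection between the essential elements for $X$ and for $N$, since it commutes with $g$ and with scalars.

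Fix $l$ and $a$ with $a^4\neq1$. In degree one, $g^l-a$ is invertible on the kernel and cokernel of $\iota^*$. So $\iota^*$ is an isomorphism between the $a$-eigenspaces of $g^l$. In degree two, $\iota^*$ is injective on the $a^2$-eigenspace, because $a^2\ne\pm1$. The isomorphism therefore preserves and reflects the linear relations among cup products. It follows that $\iota^*$ is a bijection between the solutions of $g^lx=ax$ in the two sets $\mathcal X_R$.

Thus $\iota^*$ maps the essential elements onto the essential elements. To prove injectivity, let $y$ be essential for $N$, with cycle length $l$ and multiplier $a$, and let $x$ be its lift with $g^lx=ax$. Any essential lift $x'$ satisfies $g^{rl}x'=a^rx'$ for some $r$ with $a^{4r}\ne1$. Since $x$ satisfies the same equation, $x'=x$. ∎

**Proposition 5.2.** *The formula $h_R[N,\varphi]=d_R(\varphi^*)^4$ defines a homomorphism $\mathcal D^G(n)\to\mathbb F^*$. For connected $N$ and $k\ge1$ we have $h_R[N\times S^k,\varphi\times\mathrm{id}]=h_R[N,\varphi]$.*

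*Proof.* Relation (D1) holds because $d_R$ is a homomorphism, and (D4) because $\sigma_N^2=\mathrm{id}$. For (D2), apply Lemma 5.1 to $N\subset N\sqcup L$.

For (D3), note that $H^*(E,\partial_\pm E;\mathbb Z)\cong\mathbb Z$. Hence $\Phi^2$ acts trivially on $H^*(E,\partial_\pm E;\mathbb F)$. By the exact sequences of these pairs, Lemma 5.1 applies to both inclusions $\partial_\pm E\subset E$.

For the last assertion, apply the lemma to the projection $N\times S^k\to N$. ∎

To obtain nontrivial values we need subspaces $R$ with few symmetries. For $t\in\mathbb F\setminus\{0,\pm1\}$ put
$$A=\begin{pmatrix}1&0\\0&t\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Let $L_1,L_2,L_3$ be the summands of $\mathbb F^6=\mathbb F^2\oplus\mathbb F^2\oplus\mathbb F^2$, and let
$$L_4=\{(v,v,v)\},\qquad L_5=\{(v,Av,Bv)\}.$$
Let $\ell_i\in\Lambda^2L_i$ be the image of the standard generator of $\Lambda^2\mathbb F^2$. We denote the span of $\ell_1,\dots,\ell_5$ by $R_t$.

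**Lemma 5.3.** *The space $R_t$ has dimension five. If $g\in GL_6(\mathbb F)$ carries $R_t$ onto $R_{t'}$, then $t'=t^{\pm1}$. If moreover $t'=t$, then $g$ is a scalar.*

*Proof.* Regard a $2$-vector as an alternating $6\times6$ matrix, with $2\times2$ submatrices written as $M_{ij}J$. For $\sum c_i\ell_i$ we have
$$M_{21}=c_4I+c_5A,\qquad M_{13}=c_4I-c_5B,\qquad M_{23}=c_4I-c_5AB.$$
The first formula implies that the $\ell_i$ are linearly independent.

A decomposable $2$-vector has submatrices $P_iJP_j^{\mathsf T}=P_iP_j^*J$, where $P_j^*$ is the adjugate of $P_j$. It therefore satisfies $M_{21}M_{13}=(\det P_1)M_{23}$. Since $I,A,B,AB$ are linearly independent, comparing the coefficients of $A$ gives $c_4c_5=0$.

Any three of the planes span $\mathbb F^6$, provided that $L_4$ and $L_5$ are not both among them. So a combination with $c_4c_5=0$ and with two, three or four nonzero coefficients has rank at least four. Hence the decomposable elements of $R_t$ are exactly the multiples of the $\ell_i$. It follows that $g$ carries the five planes for $t$ to the five planes for $t'$.

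The matrices $A-I$ and $B-I$ are singular, while $\det(A-B)=t-1\ne0$. Thus the triples of planes which fail to span are exactly $\{2,4,5\}$ and $\{3,4,5\}$. The permutation of the labels induced by $g$ is therefore the identity, $(45)$, $(23)$ or $(23)(45)$.

Let $A'$ be the matrix for $t'$. In these four cases, $g|_{L_1}$ conjugates $A$ to $A'$, $A'^{-1}$, $B$ or $B^{-1}$ respectively. The last two cases are impossible because $\det A\ne-1$. Hence $t'=t^{\pm1}$.

If $t'=t$, only the first case can occur. Then $g=g_1\oplus g_1\oplus g_1$, where $g_1$ commutes with $A$ and $B$. Such a $g_1$ is a scalar. ∎

**Lemma 5.4.** *Let $V=W\oplus W'$, and suppose that $g\in\operatorname{Aut}(V,K)$ preserves $W$ and is the identity on $W'$.*

1. *If $\Lambda^2W\subset K$, then $d_{R_t}(g)=1$.*
2. *Suppose that $(W,K\cap\Lambda^2W)\cong(\mathbb F^6,R_{t'})$ and that $g|_W$ is the scalar $a$. Then $d_{R_t}(g)=a$ if $t'=t$, and $d_{R_t}(g)=1$ if $t'\ne t^{\pm1}$.*

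*Proof.* An element of a cycle with multiplier different from $1$ has its image in $W$. In (1), no element of $\mathcal X_{R_t}$ has image in $W$. In (2), Lemma 5.3 shows that such elements form one $\mathbb F^*$-orbit if $t'=t$, and do not exist if $t'\neq t^{\pm1}$. ∎

## 6. Morse functions with the same singular fibers

In this section we construct diffeomorphisms on which the invariants are nontrivial, and complete the proofs. The first construction is an equivariant form of Sullivan's realization of cup product forms [19].

**Lemma 6.1.** *Let $\zeta\in\mathbb F_p^*$ have order $m\geq2$, and let $q$ be an integer prime to $p$. There are a closed connected oriented $3$-manifold $N$ and an orientation preserving diffeomorphism $\varphi$ of $N$ such that $\varphi^m=\mathrm{id}$ and $d_{R_2}(\varphi^*)=\zeta$ over $\mathbb F_p$. Moreover, the cup product on $H^1(N;\mathbb F_{p'})$ vanishes for every odd prime $p'$ dividing $q$.*

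*Proof.* If $H_1(N;\mathbb Z)$ is free, the triple cup product is an element $\mu_N\in\Lambda^3H_1(N;\mathbb Z)$. By Poincaré duality,
$$K(N)=\{\eta\in\Lambda^2V(N):\mu_N(\eta\wedge v)=0\text{ for all }v\in V(N)\}.\tag{6.1}$$

We first describe how to change $\mu_N$. Take a Heegaard splitting $T^3=H\cup H'$ of genus three. Both handlebodies include into $T^3$ by isomorphisms on $H_1$. So the maps from $H_1(\partial H)$ to $H_1(H)$ and to $H_1(H')$ have the same kernel. Embed $H$ in $N$, reversing orientation, and put $N'=(N\setminus\operatorname{Int}H)\cup H'$. By the Mayer–Vietoris sequence, $H_1(N)$ and $H_1(N')$ are the same quotient of $H_1(N\setminus\operatorname{Int}H)$.

Attaching $H\times[0,1]$ to $(N\sqcup T^3)\times[0,1]$ gives a cobordism from $N\sqcup T^3$ to $N'$. It is homotopy equivalent to $N\cup_HT^3$, and both $N$ and $N'$ include into it by isomorphisms on $H_1$. Evaluating triple products on its boundary gives
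$$\mu_{N'}=\mu_N+a_1\wedge a_2\wedge a_3,$$
where the $a_i$ are the classes of the suitably oriented cores of the handles of $H$. Any three classes arise from some embedding.

Now take a rotation of $S^3$ of order $m$. Form the equivariant connected sum $N_0$ with copies of $S^1\times S^2$ at the points of $16$ free orbits. Then $\mu_{N_0}=0$, and $H_1(N_0)$ is the sum of $16$ regular representations of $\mathbb Z_m$.

Given $\theta\in\Lambda^3H_1(N_0)$, write it as a sum of decomposable elements, and represent each by a bouquet of three circles. By general position, these bouquets and all their translates can be embedded disjointly. Perform the above replacement equivariantly on their neighborhoods. We get $(N,\varphi)$ with $\varphi^m=\mathrm{id}$, with the same action on first homology, and with
$$\mu_N=\sum_{i=0}^{m-1}\varphi^i_*\theta.$$

It remains to choose $\theta$. The action on $V=V(N_0)$ is diagonalizable, and each power of $\zeta$ has a $16$-dimensional eigenspace. So there is an invariant decomposition $V=W\oplus U\oplus Y$, where $W\cong\mathbb F^6$ has eigenvalue $\zeta$ and $U\cong\mathbb F^{10}$ has eigenvalue $\zeta^{-2}$. Choose a surjection $\Lambda^2W\to U^*$ with kernel $R_2$. It is an invariant element
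$$\omega\in\Lambda^2W^*\otimes U^*\subset\Lambda^3V^*.$$
Choose $\theta$ divisible by $q$ and reducing to $\omega/m$ modulo $p$. Then $\mu_N$ is divisible by $q$, which proves the last assertion, and it reduces to $\omega$ modulo $p$.

By (6.1), $K(N)\cap\Lambda^2W=R_2$ and $\Lambda^2(U\oplus Y)\subset K(N)$. Let $g_1$ be $\zeta$ on $W$ and the identity on $U\oplus Y$. It multiplies $\omega$ by a scalar, and so preserves $K(N)$. Hence so does $g_2=g_1^{-1}\varphi^*$, which is the identity on $W$. Lemma 5.4 gives $d_{R_2}(g_1)=\zeta$ and $d_{R_2}(g_2)=1$. ∎

*Proof of Theorem 2.6 (3).* Let $\Gamma=\mathbb Z_{m_1}\oplus\dots\oplus\mathbb Z_{m_r}$ with all $m_i\geq 2$. By Dirichlet's theorem there are distinct primes $p_i\equiv1\pmod{4m_i}$. Apply Lemma 6.1 with $p=p_i$, $m=4m_i$ and $q=\prod_{k\ne i}p_k$. If $n>4$, multiply the result by the identity of $S^{n-4}$. We get elements $z_i\in\mathcal D^G(n)$ of finite order.

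Let $h_i$ be the invariant $h_{R_2}$ over $\mathbb F_{p_i}$. Then $h_i(z_i)$ has order $m_i$, and $h_k(z_i)=1$ for $k\ne i$. The finite abelian group generated by the $z_i$ thus maps onto $\Gamma$. It therefore contains a subgroup isomorphic to $\Gamma$.

If all $m_i$ are odd, use instead $m=m_i$ and distinct primes $p_i\equiv1+m_i\pmod{m_i^2}$. Now $m_iz_i=0$, and $h_i(z_i)$ generates a subgroup of order $m_i$. This subgroup is a direct factor of $\mathbb F_{p_i}^*$, because $(p_i-1)/m_i$ is prime to $m_i$. Hence the $z_i$ generate a copy of $\Gamma$, and the $h_i$ give a retraction of $\mathcal D^G(n)$ onto it. Since multiplication by two is invertible on $\Gamma$, the retraction extends to $\widehat{\mathcal D}^G(n)$, and then to $\mathcal{SM}^G(n)$ by Theorem 2.5. ∎

For elements of infinite order we use the following theorem of Kreck [11, Section 4]. Let $N_0$ and $N_1$ be closed connected spin $4$-manifolds, with maps to $B\pi$ which induce isomorphisms on fundamental groups and represent the same class in $\Omega_4^{\mathrm{Spin}}(B\pi)$. Then, after connected sums with copies of $S^2\times S^2$, there is an orientation preserving diffeomorphism between them which commutes up to homotopy with the maps to $B\pi$.

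**Lemma 6.2.** *Let $\alpha$ be an automorphism of a finitely presented group $\pi$. There are a closed connected oriented $4$-manifold $N$ and an orientation preserving diffeomorphism $\varphi$ such that $(V(N),K(N),\varphi^*)\cong(V(B\pi),K(B\pi),\alpha^*)$ for every $p$.*

*Proof.* A presentation of $\pi$ gives a spin $5$-dimensional handlebody with handles of index at most two. Its boundary $N_0$ has fundamental group $\pi$, and the classifying map $u\colon N_0\to B\pi$ extends over the handlebody. So $(N_0,u)$ and $(N_0,B\alpha\circ u)$ are both null-bordant, and Kreck's theorem applies.

By the Euler characteristic, the numbers of summands $S^2\times S^2$ on the two sides agree. We thus get a self-diffeomorphism $\varphi$ of a stabilization $N$ with $u\varphi\simeq B\alpha\circ u$. Finally, $u^*$ is an isomorphism in degree one and is injective in degree two. ∎

*Proof of Theorem 2.6 (4).* Let $\mathcal O=\mathbb Z[\sqrt2]$, and consider the unit $\varepsilon=1+\sqrt2$. For $i\ge1$ put $t_i=i\sqrt2$. With $t=t_i$, the formulas of Section 5 define five alternating matrices $\ell_1,\dots,\ell_5$ over $\mathcal O$. They give an alternating $\mathcal O$-bilinear map $b_i\colon\mathcal O^6\times\mathcal O^6\to\mathcal O^5$. Let $\pi_i$ be $\mathcal O^6\times\mathcal O^5$ with the product
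$$(v,w)(v',w')=(v+v',\,w+w'+b_i(v,v')).$$
This group is finitely generated and nilpotent, and hence finitely presented. It has the automorphism $\alpha(v,w)=(\varepsilon v,\varepsilon^2w)$. Apply Lemma 6.2, and multiply by the identity of $S^{n-5}$ if $n>5$. We get elements $z_i\in\mathcal D^G(n)$, and we claim that $z_1,\dots,z_r$ are linearly independent for every $r$.

For each of the infinitely many primes $p\equiv\pm1\pmod8$ there are two ring homomorphisms $\rho_\pm\colon\mathcal O\to\mathbb F$, with $\rho_-(\sqrt2)=-\rho_+(\sqrt2)$. The numbers $\pm t_1,\dots,\pm t_r$ are distinct and different from $0$ and $\pm1$, and no two have product $1$. After discarding finitely many primes, the same holds for the elements $\rho_\pm(t_i)$.

Write $\operatorname{Hom}(\mathcal O^6,\mathbb F)=W_+\oplus W_-$, where $W_\pm\cong\mathbb F^6$ consists of the $\rho_\pm$-linear maps. The central extension $\mathcal O^5\to\pi_i\to\mathcal O^6$ has the five-term exact sequence
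$$0\to W_+\oplus W_-\to H^1(\pi_i;\mathbb F)\to\operatorname{Hom}(\mathcal O^5,\mathbb F)\to\Lambda^2(W_+\oplus W_-)\to H^2(\pi_i;\mathbb F).$$
Up to sign, the transgression sends $\xi$ to its composite with the commutator map, that is, to $2\,\xi\circ b_i$. Its image is $R_{\rho_+(t_i)}\oplus R_{\rho_-(t_i)}\subset\Lambda^2W_+\oplus\Lambda^2W_-$. This has dimension ten, so the transgression is injective. Therefore
$$V(B\pi_i)=W_+\oplus W_-,\qquad K(B\pi_i)=R_{\rho_+(t_i)}\oplus R_{\rho_-(t_i)}.$$

The map $\alpha^*$ is the scalar $\rho_\pm(\varepsilon)$ on $W_\pm$. It is thus a product of two automorphisms to which Lemma 5.4 (2) applies. For $R=R_{\rho_+(t_k)}$ with $k\le r$, we obtain
$$h_R(z_k)=\rho_+(\varepsilon)^4,\qquad h_R(z_i)=1\quad(i\ne k,\ i\le r).$$
If $\sum a_iz_i=0$, then $\varepsilon^{4a_k}-1$ lies in infinitely many prime ideals of $\mathcal O$, and so is zero. Hence $a_k=0$ for every $k$. ∎

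*Proof of Corollary 2.7.* For $n=2$, assertion (1) is due to Saeki [17]. For $n\ge3$, the group $\mathcal{SM}^G(n)$ has infinite rank, while $\mathcal M^G(n)$ is finitely generated. Assertion (2) follows from Theorems 2.5 and 2.6.

For (3), we again use that $\mathcal M^G(n)$ is finitely generated. By Theorem 2.6, the composite $\mathcal D^G(n)\to\mathcal{SM}^G(n)\to\mathcal M^G(n)$ has a nonzero element in its kernel for $n\ge4$, and one of infinite order for $n\ge5$. By (D1) and (D2), this element is a single class $[N,\varphi]$.

Choose Morse cobordisms representing $w\colon\emptyset\to N\sqcup L$ and its inverse, and form the Morse functions
$$f_0=w^{-1}\,1_{N\sqcup L}\,w,\qquad f_1=w^{-1}(\varphi\sqcup1_L)\,w.$$
They differ only by regluing along one regular level, so their fibers are equivalent over every point. Their difference is $j[N,\varphi]$, which vanishes in $\mathcal M^G(n)$. Since $j$ is injective, it has the same order in $\mathcal{SM}^G(n)$ as $[N,\varphi]$. ∎

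In particular, for $n\ge4$ no class in a universal complex of singular fibers [16, 17] distinguishes $f_0$ from $f_1$, whatever the coefficients.

Two questions are left open. For $n\ge4$ we have a presentation of $\mathcal D^G(n)$ and the properties in Theorem 2.6, but we have not identified its abstract isomorphism type. We also do not know whether $\mathcal D^O(4)$ is a torsion group, since the theorem of Hong and McCullough used in Section 4 concerns orientable manifolds.
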